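\documentclass[11pt,a4paper,leqno]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SB}{\mathbb{S}}
\newcommand{\AB}{\mathbb{A}}
\newcommand{\PB}{\mathbb{P}}
\newcommand{\LB}{\mathbb{L}}
\newcommand{\XB}{\mathbf{X}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\IC}{\mathcal{I}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\BC}{\mathcal{B}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\NF}{\mathfrak{N}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\free}{\mathrm{free}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
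\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Nice continuous rational maps into spheres\\ and Real cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize, in all dimensions, the maps from a compact nonsingular real algebraic variety into a sphere that are limits of nice continuous rational maps, and those that are homotopic to such maps. The characterization comes from a criterion, in Real cobordism, for a submanifold to be approximable by nonsingular Zariski locally closed subvarieties. We deduce that a theorem of Kucharz and Kurdyka on maps $X\times\SB^d\to\SB^p$ holds whenever $\dim X+\min(d,p)<3p$, so that $d$ is unrestricted if $\dim X<2p$. This bound is optimal for every even $p$. We also prove that every continuous map from a product of spheres into a sphere is a limit of nice continuous rational maps.
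\end{abstract}

\section{Introduction and main results}\label{sec-1}

Kucharz and Kurdyka \cite{KK} conjectured that approximation of maps into spheres by nice continuous rational maps is governed by ordinary cohomology, and proved this for certain products $X\times\SB^d$. We give a criterion that is valid without any restriction on the dimensions, and use it to extend their theorem. This section contains the statements, and Section~\ref{sec-2} the proofs.

Real algebraic varieties are affine in the sense of \cite{BCR}, and topological terms refer to the Euclidean topology. A continuous map $f\colon X\to Y$ between such varieties is \emph{continuous rational} if it is regular on a Zariski open dense subset. It is \emph{nice} if the subset can be chosen so that $f$ does not map its complement onto $Y$. Approximation of maps means uniform approximation.

From now on $X$ is compact and nonsingular, and $p\geq1$. A class in $H^p(X;\Z/2)$ or $H^p(X;\Z)$ is \emph{adapted} if it is represented by a compact nonsingular Zariski locally closed subvariety with trivial normal bundle, suitably oriented in the integral case. The adapted classes generate subgroups $A^p(X;\Z/2)$ and $A^p(X;\Z)$. Let $H^p_\alg(X;\Z/2)$ be the group of classes represented by algebraic subsets, and let $s_p$ and $\bar s_p$ generate $H^p(\SB^p;\Z)$ and $H^p(\SB^p;\Z/2)$. For a continuous map $f\colon X\to\SB^p$, consider the following conditions:
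\begin{itemize}
\item[(A$_1$)] $f$ is a limit of nice continuous rational maps.
\item[(A$_2$)] The homotopy class of $f$ contains a nice continuous rational map.
\item[(A$_3$)] $f^*(s_p)$ is adapted.
\item[(A$_4$)] $f^*(\bar s_p)$ is adapted.
\item[(A$_5$)] $f^*(s_p)\in A^p(X;\Z)$.
\item[(A$_6$)] $f^*(\bar s_p)\in A^p(X;\Z/2)$.
\item[(A$_7$)] $f^*(\bar s_p)\in H^p_\alg(X;\Z/2)$.
\end{itemize}
Each of them follows from (A$_1$) and implies (A$_7$), cf.\ \cite[Section~1]{KK}. Conjecture~A of \cite{KK} asserts that the first six are equivalent. For maps $X\times\SB^d\to\SB^p$ with $\dim X=n$, this is proved in \cite[Theorem~1.5]{KK} under the assumptions
\begin{equation*}
n+1\leq p\quad\textrm{and}\quad n+d+2\leq 2p.
\end{equation*}
The closest later result known to us is due to Kucharz \cite[Theorem~1.9]{K24}. Using work of Benoist \cite{Be}, he proved the equivalence on all varieties of dimension less than $2p$.

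Our criterion uses the Real cobordism spectrum $M\R$ of Landweber \cite{La}. Let $G$ be the group of order $2$. It acts by conjugation on $\rho=\C$ and on the Thom spaces $MU(r)$, and antipodally on $S^\infty$. For a pair of finite complexes $(Y,A)$ with trivial action, set
\begin{align*}
h^p(Y,A)&=M\R^{p\rho}(Y,A)=\varinjlim_N\,[(Y/A)\wedge S^{N\rho},\,MU(N+p)]^G,\\
h^p_\free(Y,A)&=\varinjlim_N\,[(Y/A)\wedge S^{N\rho},\,MU(N+p)\wedge S^\infty_+]^G .
\end{align*}
Let $\Gamma^p(Y,A)$ be the image of $h^p_\free(Y,A)$ in $h^p(Y)$.

A compact smooth submanifold $M$ of $X$ of codimension $p$ has a class $\langle M\rangle\in h^p(X)$, given by the Pontryagin--Thom map $X\to MO(p)\subseteq MU(p)$. For $f\colon Y\to\SB^p$ we put $t(f)=f^*\langle\mathrm{point}\rangle$. If $f\colon X\to \SB^p$ is smooth, then $t(f)=\langle M\rangle$ for each \emph{regular fibre} $M$ of $f$, that is, for the inverse image of each regular value.

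Choose a smooth affine scheme $\XB$ over $\R$ with $\XB(\R)=X$. A projective morphism $W\to\XB$, with $W$ smooth of dimension $\dim X-p$, has a Pontryagin--Thom class in $M\R^{p\rho}(\XB(\C))$. The restrictions of these classes to $X$ generate a subgroup $h^p_\alg(X)$ of $h^p(X)$. By resolution of singularities, it does not depend on $\XB$.

\begin{theorem}\label{th-sub}
Let $X$ be a compact nonsingular real algebraic variety and let $M$ be a compact smooth submanifold of codimension $p\geq1$. The following conditions are equivalent:
\begin{itemize}
\item[\rm(a)] $M$ can be moved onto a nonsingular Zariski locally closed subvariety of $X$ by isotopies that are arbitrarily small in the $\CC^\infty$ topology.
\item[\rm(b)] $M$ is isotopic to a nonsingular Zariski locally closed subvariety of $X$.
\item[\rm(c)] $\langle M\rangle\in h^p_\alg(X)+\Gamma^p(X,M)$.
\end{itemize}
\end{theorem}

The summand $\Gamma^p(X,M)$ accounts for the singular real points of the Zariski closure. They are images of pairs of conjugate points of a resolution, and they must stay away from the subvariety itself. For maps into spheres we obtain the following.

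\begin{theorem}\label{th-maps}
Let $X$ be a compact nonsingular real algebraic variety. A continuous map $f\colon X\to\SB^p$ satisfies {\rm(A$_1$)} (resp.\ {\rm(A$_2$)}) if and only if it is a limit of smooth maps (resp.\ is homotopic to a smooth map) having a regular fibre $M$ with
\begin{equation*}
t(f)\in h^p_\alg(X)+\Gamma^p(X,M).
\end{equation*}
\end{theorem}

This leads to our extension of \cite[Theorem~1.5]{KK}.

\begin{theorem}\label{th-prod}
Let $X$ be a compact nonsingular real algebraic variety of dimension $n$, and let $d\geq0$ and $p\geq1$ be integers with
\begin{equation*}
n+\min(d,p)<3p.
\end{equation*}
Then conditions {\rm(A$_1$)}--{\rm(A$_7$)} are equivalent for every continuous map $f\colon X\times\SB^d\to\SB^p$.
\end{theorem}

In particular, $d$ is arbitrary as soon as $n<2p$. For products of spheres no bound is needed at all. Density was known for one sphere \cite{K14}, and for products of dimension less than $2p$, cf.\ \cite[Example~1.6]{KK} and \cite[Theorem~1.9]{K24}.

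\begin{theorem}\label{th-spheres}
Let $X$ be a product of nonsingular real algebraic varieties diffeomorphic to spheres of positive dimensions. For every $p\geq1$, each continuous map $X\to\SB^p$ is a limit of nice continuous rational maps.
\end{theorem}

The next result shows that the inequality in Theorem~\ref{th-prod} is optimal for even $p$. It also shows that no homotopy invariant of $f$ can decide (A$_1$), which explains the presence of $M$ in Theorem~\ref{th-maps}, and that even the cohomological conditions need not be equivalent.

\begin{theorem}\label{th-sharp}
Let $p$ be a positive even integer.
\begin{itemize}
\item[\rm(i)] If $n+\min(d,p)\geq3p$, there are a compact nonsingular real algebraic variety $X$ of dimension $n$ and a smooth map $X\times\SB^d\to\SB^p$ satisfying {\rm(A$_2$)} but not {\rm(A$_1$)}.
\item[\rm(ii)] There are a compact nonsingular real algebraic variety $X$ of dimension $3p$ and a smooth map $X\to\SB^p$ satisfying {\rm(A$_5$)} but not {\rm(A$_4$)}.
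\end{itemize}
\end{theorem}

\begin{remark}
We do not determine the optimal range in Theorem~\ref{th-prod} for odd $p\geq3$. For $p=1$ the seven conditions are always equivalent \cite[Theorem~13.3.1]{BCR}.
\end{remark}

To prove Theorem~\ref{th-sub}, we represent cobordism classes by smooth families of finite analytic subspaces of $\C^N$, and show that algebraicity of such a family is preserved under deformation. Several ideas are borrowed. The first step adapts the scanning method of \cite{Se,GMTW}, and has a motivic counterpart in \cite{EHKSY}. The second step is a form of linkage, which was applied to the smoothing of cycles in \cite{Hi,Be}. Changing one coordinate at a time over a finite projection is also the method of Akbulut and King \cite{AK} and of Banecki \cite{Ba}. Obstructions to approximation coming from the cobordism class of the complex locus appear in \cite{Be}.

\section{Proofs}\label{sec-2}

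We pass from submanifolds to maps by means of the following result.

\begin{theorem}[{\cite[Theorem~1.2]{K14}}]\label{th-K}
If a regular fibre of a smooth map $f\colon X\to\SB^p$ satisfies condition {\rm(a)} of Theorem~\ref{th-sub}, then $f$ satisfies {\rm(A$_1$)}.
\end{theorem}

The proof of Theorem~\ref{th-sub} rests on three propositions. The first one describes $h^p(X)$ geometrically. Fix integers $N\geq1$, $r=N+p$ and $m\geq r$, and set
\begin{gather*}
V=\{(e,v)\in\mathrm{Mat}_m(\C)\times\C^m\mid e^2=e,\ \operatorname{rank}e=r,\ ev=v\},\\
V'=V\times\{w\in\C^m\mid w_1^2+\dots+w_m^2=-1\}.
\end{gather*}
These are vector bundles with fibre coordinate $v$. As $m\to\infty$, their Thom spaces have the equivariant homotopy types of $MU(r)$ and $MU(r)\wedge S^\infty_+$. Being smooth affine varieties defined over $\R$, they are equivariant holomorphic retracts of neighborhoods in the ambient affine spaces. Everything up to and including Proposition~\ref{prop-hol} applies to $V'$ as well as to $V$.

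Let $P$ be a smooth manifold with trivial action and let $T\subseteq\C^N$ be invariant and locally closed. A \emph{cycle in $T$ over $P$} is a set $K\subseteq P\times T$, proper over $P$, together with the germ along $K$ of a continuous equivariant map $\varphi=(e,v)$ from $P\times T$ to $V$ whose zero set $\{v=0\}$ is $K$. For a \emph{holomorphic cycle} we require instead a germ along $K$ on $P\times\C^N$, smooth, equivariant and holomorphic in $z\in\C^N$. Its zeros in $P\times T$ must form $K$, and each of them must be an isolated zero in its fibre $\{y\}\times\C^N$. The last condition persists near $K$, because compact analytic subsets of a ball are finite.

Cycles and holomorphic cycles form sheaves $\CC(T)$ and $\HC(T)$ on the category of manifolds. For any such sheaf $\FC$, two sections over $P$ are \emph{concordant} if they are joined by a section over $P\times\R$. We use the following facts from \cite[Section~2.4]{MW}. Concordance classes, also relative to a closed subset, are homotopy classes of maps into the realization $|\FC|$ of the smooth singular complex of $\FC$. A morphism $\FC\to\FC'$ is a weak equivalence if every section of $\FC'$ over a compact manifold $P$, lifted to $\FC$ near a closed set $P_0$, is concordant relative to $P_0$ to a section to which the lift extends.

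The space $|\CC(T)|$ is naturally equivalent to the space of pointed equivariant maps from the one-point compactification of $T$ to the Thom space of $V$. Indeed, such a map has a germ along its zero set, and a germ is extended by dividing $v$ by a cut-off function. Hence $h^p(X)$ consists of the concordance classes of cycles in $\C^N$ over $X$, up to increasing $m$ and replacing $(e,v)$ by $(e\oplus1,v\oplus z_{N+1})$. Disjoint union corresponds to addition. In the same way, cycles with target $V'$ that are empty over a neighborhood of $M$ describe $h^p_\free(X,M)$.

\begin{lemma}\label{lem-gen}
Let $(e,v)$ be a smooth equivariant map, holomorphic in $z$, from an invariant open subset of $P\times\C^N$ to $V$. Let $q=\dim P$ and let $\chi\colon P\to\R$ be smooth. For almost every real polynomial map $u\colon\C^N\to\C^m$ of degree at most $2q+1$, the map $v+\chi eu$ has at most $2q$ zeros in each fibre over $\{\chi\neq0\}$.
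\end{lemma}

\begin{proof}
Take $y\in\{\chi\neq0\}$ and $q+1$ points of the fibre lying in distinct $G$-orbits. The values of $u$ at these points are independent. Vanishing imposes $r$ real conditions at a real point, which depends on $N$ parameters, and $2r$ conditions at a nonreal point, which depends on $2N$ parameters. As $r>N$, the resulting incidence manifolds have smaller dimension than the space of all $u$. Their images in that space have measure zero.
\end{proof}

\begin{proposition}\label{prop-hol}
The morphism $\HC(\C^N)\to\CC(\C^N)$ is a weak equivalence.
\end{proposition}

\begin{proof}
Set $T_k=\{z\in\C^N\mid\re z_1=\dots=\re z_k=0\}$. We prove by descending induction on $k$ that $\HC(T_k)\to\CC(T_k)$ is a weak equivalence.

Let $\psi$ be a cycle in $T_N=i\R^N$ over a compact manifold $P$, induced near $P_0$ by a holomorphic cycle $\varphi$. Choose a small compact invariant neighborhood $L$ of its zero set in $P\times T_N$. By the Weierstrass theorem, $\psi|_L$ is a uniform limit of maps into the ambient space of $V$ that are polynomial in $z$ with smooth real coefficients. Interpolate between such a map and $\varphi$ by a cut-off function on $P$, and retract into $V$. Then apply Lemma~\ref{lem-gen}, with $\chi$ vanishing near $P_0$ and nonzero wherever the map differs from $\varphi$. If the approximations are close, the zeros in $L$ stay in the interior of $L$. We obtain a holomorphic cycle, and the retracted linear homotopy is a concordance to $\psi$ relative to $P_0$. This settles the case $k=N$.

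Assume the assertion for $k+1$. For an interval $J$, write $\HC J$ and $\CC J$ for the sheaves attached to $\{z\in T_k\mid\re z_{k+1}\in J\}$. Translations in the direction $\re z_{k+1}$ show that $\HC[-1,\infty)$ and $\HC(c,0]$ are weakly contractible, and that $\HC(c,\infty)\to\HC(T_k)$ is a weak equivalence. The restriction $\HC[-1,0]\to\HC(T_{k+1})$ is also a weak equivalence. Indeed, over a compact manifold a section of the second sheaf extends to some interval $[-\varepsilon,0]$, and one rescales $z$ by a function on $P$ which equals $1$ near $P_0$ and $\varepsilon$ outside a small neighborhood of $P_0$. The same statements hold for $\CC$. The description by mapping spaces shows that $\CC(0,\infty)\to\CC[-1,\infty)\to\CC[-1,0]$ is a homotopy fibre sequence. It therefore suffices to prove that
\begin{equation}\label{eq-fib}
\HC(0,\infty)\longrightarrow\EC=\HC[-1,\infty)\longrightarrow\BC=\HC[-1,0]
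\end{equation}
is one too, the base point being the empty cycle.

For a nonempty finite set $S\subseteq(-1,0)$, let $\EC_S$ and $\BC_S$ consist of the cycles that miss the walls $\re z_{k+1}\in S$. A holomorphic cycle is proper with finite fibres, so locally over $P$ it misses some wall. Consequently $|\EC|$ and $|\BC|$ are the homotopy colimits of the $|\EC_S|$ and the $|\BC_S|$. (Write a sheaf as the homotopy colimit of the manifolds mapping to it. The claim then reduces to the same statement for an open cover of a manifold.)

Each $|\BC_S|$ is connected. Indeed, a cycle over a point is a finite set of germs, and Lemma~\ref{lem-gen} with $q=0$ removes their zeros by a deformation inside small balls. If $c=\max S$, then cutting along this wall identifies $\EC_S\to\BC_S$ with the product of an identity map and $\HC(c,\infty)\to\HC(c,0]$. Thus $\HC(0,\infty)$ is the homotopy fibre of $\EC_S\to\BC_S$, compatibly with inclusions of the sets $S$. All the squares given by these inclusions are therefore homotopy cartesian. By Puppe's theorem \cite{Pu}, the map of homotopy colimits has the same homotopy fibre. This proves the claim about \eqref{eq-fib}.
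\end{proof}

We next study when a holomorphic cycle in $\C^N$ comes from algebraic geometry. Let $\OC$ be the sheaf of smooth functions on $P\times\C^N$ that are holomorphic in $z$. A holomorphic cycle defines an ideal $\IC\subseteq\OC$, generated by the components of $v$ near $K$ and by $1$ elsewhere. Weierstrass division holds in $\OC$, since the Cauchy integrals that give it depend smoothly on parameters. It has the usual consequences:
\begin{itemize}
\item[(W$_1$)] Let $\mu=(\mu_1,\dots,\mu_N)$, where $\mu_j$ is a monic polynomial in $z_j$ with smooth real coefficients. Then $\mu$ is a regular sequence in $\OC$. A section of $\OC$ defined near the zero set of $\mu$ is congruent modulo $(\mu)$ to a unique polynomial with smooth coefficients and of degree less than $\deg\mu_j$ in each $z_j$.
\item[(W$_2$)] The stalks of the direct image of $\OC/\IC$ on $P$ are finitely generated over the germs of smooth functions. Hence, by the Cayley--Hamilton theorem, $\IC$ contains such a sequence $\mu$ locally over $P$.
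\end{itemize}

An \emph{augmented module} over $P$ is an equivariant $\OC$-module $\MC$ with an equivariant homomorphism $\epsilon\colon\MC\to\OC$. Isomorphisms must respect these data. Its \emph{fibre algebra} at $y\in P$ is the algebra of the analytic subspace of $\{y\}\times\C^N$ defined by $\epsilon(\MC)$. For $F=(F_1,\dots,F_r)$, let $\MC(F)$ be the module with generators $e_1,\dots,e_r$, relations $F_ie_j=F_je_i$, and $\epsilon(e_i)=F_i$. Here $\epsilon$ is an isomorphism off the zero set of $F$, and an invertible linear substitution in $F$ induces an isomorphism of modules. Thus a holomorphic cycle $\varphi$ has an augmented module $\MC_\varphi$, equal to $\OC$ off $K$, and to $\MC(v_1,\dots,v_r)$ near $K$, where the $v_i$ are the components of $v$ in a local frame.

A \emph{model} of an augmented module $\MC$ over $X$ consists of
\begin{itemize}
\item an affine open subscheme $B$ of some $\XB\times\AB^s$, and a smooth section $c\colon X\to B(\R)$ of the projection;
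\item an ideal $I\subseteq\R[B][z]$ whose zero scheme $Z(I)\subseteq B\times\AB^N$ is finite over $B$ and is a local complete intersection of pure codimension $r$;
\item an isomorphism $I\otimes\OC\cong\MC$, the tensor product over $\R[B][z]$ being formed by means of $c$.
\end{itemize}
We may always shrink $B$ around $c(X)$. We may also \emph{adjoin} a smooth function on $X$, by replacing $B$ with $B\times\AB^1$ and taking the function as the new component of $c$.

Fix real linear forms $\ell_1,\dots,\ell_r$ on $\C^N$, any $N$ of which are independent. A \emph{standard system of degree $D$} consists of polynomials $F_i=\ell_i^D+(\textrm{terms of lower degree in }z)$, $1\leq i\leq r$. The coefficients will be smooth real functions or elements of $\R[B]$. The quotient of the polynomial ring by any $N$ of the $F_i$ is finite over the ring of coefficients.

\begin{lemma}\label{lem-std}
Let $\varphi$ be a holomorphic cycle in $\C^N$ over $P$, and let $o\in P$. For every large $D$, there is a standard system $F$ of degree $D$ with $\MC_\varphi\cong\MC(F)$ over a neighborhood of $o$.
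\end{lemma}

\begin{proof}
By (W$_2$) we find a sequence $\mu$ in $\IC^2$. Write $v=(v_1,\dots,v_r)$ in an equivariant frame near the fibre $K_o$, and put $v_i=1$ near the other zeros of $\mu$ over $o$. Let $R_i$ be the remainder of $v_i-\ell_i^D$ modulo $(\mu)$, and set
\begin{equation*}
F_i=\ell_i^D+R_i+\sum_jb_{ij}\mu_j,
\end{equation*}
where the $b_{ij}\in\R[z]$ have degree at most $1$. This system is standard for large $D$. For generic $b_{ij}$, the dimension count of Lemma~\ref{lem-gen} shows that its zeros over $o$ are zeros of $\mu$, and hence form $K_o$. Near $K_o$ we have $F\equiv v$ modulo $\IC^2$, so $F$ is obtained from $v$ by an invertible matrix. The zero set of $F$ is proper over the base, so there are no further zeros over points close to $o$.
\end{proof}

\begin{lemma}\label{lem-move}
Let $\MC$ be an augmented module over $X$ that has a model, and whose fibre algebras are spanned by the polynomials of degree less than $D-1$. Suppose that $\MC$ is identified with $\MC(F)$ over an open set $O$, where $F$ is standard of degree $D$. Let $H$ be a polynomial of degree less than $D$ with smooth real coefficients and compact support $C\subseteq O$. Then the module $\MC^+$, equal to $\MC$ over $X\setminus C$ and to $\MC(F_1,\dots,F_{r-1},F_r+H)$ over $O$, has a model.
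\end{lemma}

\begin{proof}
Take a model of $\MC$, and write $R=\R[B]$ and $A=R[z]$. We first lift the generators $e_i$ of $\MC(F)$ to $I$. By Nakayama's lemma we may assume that the polynomials of degree less than $D-1$ span $A/I$ over $R$. Then $I$ contains a standard system $S_1,\dots,S_r$ of degree $D$. Moreover, $I$ is generated by the $R$-module $I_{<D}$ of its elements of degree less than $D$, and $I/I_{<D}=A/A_{<D}$. Choose finitely many generators $g_j$ of $I_{<D}$.

We claim that locally over $O$ the section $e_i$ comes from $I\otimes_R\CC^\infty$. Choose monic polynomials $\mu_j\in I\cap R[z_j]$. By (W$_1$), the direct image of $(I/\mu A)\otimes\OC$ is the complexification of $(I/\mu A)\otimes_R\CC^\infty$. So, after subtracting an element of $I\otimes_R\CC^\infty$, we are left with a section of the subsheaf of $I\otimes\OC$ generated by the $\mu_j$. On this subsheaf $\epsilon$ is injective, because $\mu$ is a regular sequence in $\OC$. The image of our section is a polynomial in $\mu\OC$. By (W$_1$) it lies in $\mu\,\CC^\infty[z]$, and the claim follows.

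The polynomial $\epsilon(e_i-S_i)$ has degree less than $D$. Using the claim, the equality $I/I_{<D}=A/A_{<D}$ and a partition of unity, we get $e_i=S_i+\sum_jt_{ij}g_j$ over a neighborhood of $C$, with smooth functions $t_{ij}\colon X\to\R$. Adjoin these functions as coordinates $T_{ij}$, and put
\begin{equation*}
\tilde F_i=S_i+\sum_jT_{ij}g_j\in I,\qquad J=(\tilde F_1,\dots,\tilde F_{r-1}).
\end{equation*}
The scheme $Z(J)$ is finite over $B$ since $r-1\geq N$. It has pure codimension $r-1$, because off $Z(I)$ its equations are independent linear equations in the $T_{ij}$.

We now modify $I$ inside $Z(J)$. The finite $R$-module $I/(\tilde F_1,\dots,\tilde F_r)$ vanishes along $c(C)$, by Nakayama's lemma. It is therefore killed by some $a\in R$ without zeros on $c(C)$. Where $a\neq0$, the $\tilde F_i$ generate $I$ and form a regular sequence, so $I/J$ is free over $A/J$ with basis $\tilde F_r$. Clearing denominators, we obtain an $A$-linear map
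\begin{equation*}
\theta\colon I/J\to A/J\quad\textrm{with}\quad\theta(\tilde F_r)=a^k
\end{equation*}
for some $k$. Adjoin all the coefficients of $H/(a\circ c)^k$, extended by zero, and let $\eta$ be the polynomial of degree less than $D$ having the new coordinates as coefficients. Let $B^0\subseteq B$ be the subscheme where these coordinates vanish. Define an ideal $I^+\supseteq J$ by
\begin{equation*}
I^+/J=\{g+\eta\,\theta(g)\mid g\in I/J\}.
\end{equation*}
Then $Z(I^+)$ is finite over $B$, and it agrees with $Z(I)$ over $B^0$.

Where $a\neq0$, we have $I^+=(\tilde F_1,\dots,\tilde F_{r-1},\tilde F_r+a^k\eta)$. This is a complete intersection of codimension $r$, since the constant term of $\eta$ is a free variable.

At a point of $Z(I^+)$ over $B^0$, choose local generators $\gamma_1,\dots,\gamma_r$ of $I$ and lifts $\theta_i$ of $\theta(\gamma_i)$. Put $\gamma_i^+=\gamma_i+\eta\theta_i$, so that $I^+=J+(\gamma^+)$. If $\sum b_i\gamma_i\in J$, then $\sum b_i\theta_i\in J$. Hence $J\subseteq(\gamma^+)+\eta J$, and Nakayama's lemma gives $I^+=(\gamma^+)$. The sequence $\gamma^+$ is regular, because it restricts to the regular sequence $\gamma$ over $B^0$. Comparing the Koszul presentations, we also see that the restriction of the module $I^+$ to $B^0\times\AB^N$ maps isomorphically onto $I$.

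The section $c$ maps $C$ into $\{a\neq0\}$ and $X\setminus C$ into $B^0$. Hence, after shrinking $B$, the scheme $Z(I^+)$ is a local complete intersection of pure codimension $r$. The last two paragraphs identify $I^+\otimes\OC$ with $\MC^+$ over a neighborhood of $C$ and over $X\setminus C$. On the overlap, both identifications send $\tilde F_1,\dots,\tilde F_{r-1},\tilde F_r+a^k\eta$ to $e_1,\dots,e_r$, so they agree.
\end{proof}

\begin{proposition}\label{prop-conc}
Let $\varphi_0$ and $\varphi_1$ be concordant holomorphic cycles in $\C^N$ over $X$. If $\MC_{\varphi_0}$ has a model, then so does $\MC_{\varphi_1}$.
\end{proposition}

\begin{proof}
Let $\varphi$ be a concordance. By (W$_2$), the dimensions of its fibre algebras over $X\times[0,1]$ are bounded. For large $D$, all these algebras are thus spanned by the polynomials of degree less than $D-1$. By Lemma~\ref{lem-std}, each point of $X\times[0,1]$ lies in an open box $O\times J$ over which $\MC_\varphi\cong\MC(F)$, with $F$ standard of such a degree $D$. The spanning property is an open condition on a standard system. Shrinking the box, we may assume that it holds for $(F_1(x,t_1),\dots,F_r(x,t_r))$ whenever $x\in O$ and $t_1,\dots,t_r\in J$.

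A fine subdivision of $[0,1]$ and partitions of unity on $X$ give a finite chain of smooth functions $X\to[0,1]$, from $0$ to $1$, with the following property. For any consecutive terms $\tau,\tau'$, there is a box $O\times J$ such that $\tau$ and $\tau'$ take values in $J$ and agree outside a compact subset of $O$. We pass from $F(x,\tau(x))$ to $F(x,\tau'(x))$ by changing one component at a time. So $r$ applications of Lemma~\ref{lem-move} turn a model for the restriction of $\varphi$ to the graph of $\tau$ into a model for its restriction to the graph of $\tau'$.
\end{proof}

The third proposition replaces projective morphisms by finite ones. Let $\Omega^*$ be the algebraic cobordism of Levine and Morel, and let $\LB=\Omega^*(\operatorname{Spec}\R)$. By \cite{LM}, $\Omega^*$ is the universal oriented cohomology theory on smooth quasiprojective schemes over $\R$. It is generated by projective morphisms from smooth schemes, and $\Omega^*\otimes_\LB\Z=\mathrm{CH}^*$. Moreover, $\Omega^*_\Q\cong\mathrm{CH}^*\otimes\LB_\Q$, compatibly with products and pullbacks. Under this isomorphism the first Chern class of a line bundle $L$ becomes $\mathsf e(c_1(L))$, where $\mathsf e(x)=x+\cdots$ is the exponential of the formal group law.

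The theory $M\R^{*\rho}$ of the complex points is oriented \cite{HK}. Hence $h^p_\alg(X)$ is the image of $\Omega^p(\XB)$, and algebraic classes are preserved by products and by pullback under regular maps.

\begin{proposition}\label{prop-fin}
Let $\XB$ be a smooth affine scheme of dimension $n$ over $\R$, and let $p\geq1$. Every element of $\Omega^p(\XB)$ is the class of a finite morphism from a smooth scheme.
\end{proposition}

\begin{proof}
The classes of such morphisms form a monoid $\SC$. Let $\pi\colon T\to\XB$ be flat and projective of relative dimension $q$, with $T$ smooth. Let $E$ be a vector bundle of rank $q+p$ on $T$ which is the tensor product of a globally generated bundle and the $(n+1)$st power of a very ample line bundle. Then
\begin{equation}\label{eq-euler}
\pi_*c_{q+p}(E)\in\SC.
\end{equation}
Indeed, a general section of $E$ is transverse to the zero section. The $(n+1)$-tuples of distinct points in a fibre of $\pi$ depend on $n+(n+1)q$ parameters, and vanishing on such a tuple imposes $(n+1)(q+p)$ conditions. So the zero scheme has at most $n$ points in each fibre.

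We first show that $\SC$ generates $\Omega^p(\XB)$ as a group. Koll\'ar and Voisin \cite[Theorem~1.6]{KV} proved that every Chow class on a smooth projective variety over a field of characteristic zero is the pushforward of a product of divisors under a flat morphism from a smooth projective variety. Apply this to a compactification of $\XB$. Lifts of generators of $\mathrm{CH}^*(\XB)$ generate the graded $\LB$-module $\Omega^*(\XB)$. Multiplication by a generator of $\LB$ just multiplies the source by a smooth projective variety. Hence $\Omega^p(\XB)$ is generated by classes $\pi_*(c_1(L_1)\cdots c_1(L_{q+p}))$, with $\pi$ as above.

For line bundles $L$ and $H$ on $T$, the sequence $j\mapsto c_1(L\otimes H^j)$ is killed by a power of the difference operator. This holds because formal addition of $c_1(H)$ is congruent to the identity modulo the nilpotent element $c_1(H)$. Thus $c_1(L)$ is an integral combination of the $c_1(L\otimes H^j)$ with $j\geq1$. Taking $H$ sufficiently ample, we express our generators in terms of classes \eqref{eq-euler}.

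It remains to prove that $\SC$ is a group. It suffices to show that the cone $\Q_{\geq0}\SC$ is all of
\begin{equation*}
\Omega^p(\XB)_\Q=\bigoplus_{k=p}^n\mathrm{CH}^k(\XB)\otimes\LB^{p-k}_\Q .
\end{equation*}
For then each $s\in\SC$ satisfies $-js\in\SC$ for some $j\geq1$, whence $-s=(j-1)s-js\in\SC$.

Assume that the cone contains the summands of index greater than $k$, and let $\zeta\in\mathrm{CH}^k(\XB)$. The Chern character is a rational isomorphism and $\XB$ is affine. So, after replacing $\zeta$ by a positive multiple, there are vector bundles $E_\pm$ of the same large rank $m$ with Chern characters $m\pm\zeta/k!$. The power sums of the Chern roots $y_l$ of $E_\pm$ vanish in degrees $1,\dots,k-1$ and equal $\pm\zeta$ in degree $k$. Let $U_0$ be smooth and projective of dimension $k-p$, with a very ample line bundle $L_0$. On $U=U_0\times\PB^{m-k}$ put $L=L_0^i\boxtimes\OC(j)$, and let $a\in\mathrm{CH}^1(U)$ be its class. Up to terms of degree greater than $k$ in the $y_l$, the top Chern class of $E_\pm\boxtimes L$ is
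\begin{equation*}
\prod_l\mathsf e(a+y_l)\equiv\mathsf e(a)^m\pm\zeta\gamma(a),
\end{equation*}
where
\begin{equation*}
\gamma(x)=\frac{\mathsf e(x)^m}{k!}\,\frac{d^k}{dx^k}\log\mathsf e(x)=\frac{(-1)^{k-1}}{k}x^{m-k}+\textrm{higher terms}.
\end{equation*}
We have $\mathsf e(a)^m=0$ since $m>\dim U$. By \eqref{eq-euler}, the cone contains both classes $\pm\zeta\int_U\gamma(a)$ for all large $i$ and $j$, where $\int_U$ is the pushforward to $\LB_\Q$. Hence it contains their linear span. These classes depend polynomially on $(i,j)$, so the span contains the value at $(0,1)$, which is $\pm\zeta[U_0]/k$. Such elements span the summand of index $k$, and descending induction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-sub}]
Clearly (a) implies (b).

Assume (b). Condition (c) is invariant under isotopy, so we may suppose that $M$ itself is nonsingular and Zariski locally closed. Let $W$ be a resolution of its Zariski closure in $\XB$ that is an isomorphism over the smooth locus. The real points of $W$ not lying over $M$ form an open subset of $W(\R)$ contained in a subvariety of smaller dimension. So there are none. The class of $W\to\XB$ in $h^p(X)$ is represented by a cycle whose zero set is the inverse image of $X$ in $W(\C)$. This set is the disjoint union of $M$ and a compact free $G$-space lying over $X\setminus M$. The first part represents $\langle M\rangle$. A neighborhood of the second part maps equivariantly to an antipodal sphere, so this part represents an element of $\Gamma^p(X,M)$. Thus (c) holds.

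Assume (c), and write $\langle M\rangle+\delta=\alpha$ with $\delta\in\Gamma^p(X,M)$ and $\alpha\in h^p_\alg(X)$. We represent the three classes by holomorphic cycles.

On a tubular neighborhood of $M$, choose a field $e(x)$ of real idempotents of rank $p$ and a section $v(x)$ of its image that defines $M$ transversally. Then $\varphi_M=(e(x)\oplus1,v(x)\oplus z)$ represents $\langle M\rangle$, and its zero set is $M\times\{0\}$.

By Proposition~\ref{prop-hol} for the target $V'$, the class $\delta$ is represented by a holomorphic cycle $\varphi_\delta$ that has no real points and is empty over a neighborhood of $M$.

By Proposition~\ref{prop-fin}, $\alpha$ is the class of a smooth closed subscheme $W\subseteq\XB\times\AB^N$ that is finite over $\XB$. Let $g=(g_1,\dots,g_m)$ generate its ideal. The differential of $g$ embeds the normal bundle of $W$ in the trivial bundle of rank $m$. Choose an algebraic projector $e$ onto the image, and extend it to a neighborhood of $W(\C)$ by an equivariant holomorphic retraction. Then $(e,eg)$ defines $W(\C)$ transversally. Its restriction $\varphi_\alpha$ over $X$ represents $\alpha$, and the ideal of $W$ is a model of $\MC_{\varphi_\alpha}$ with $B=\XB$. This remains true when $N$ and $m$ are increased.

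For large $N$ and $m$, Proposition~\ref{prop-hol} shows that $\varphi_\alpha$ and $\varphi_M\sqcup\varphi_\delta$ are concordant as holomorphic cycles. By Proposition~\ref{prop-conc}, the module of $\varphi_M\sqcup\varphi_\delta$ has a model $(B,c,I)$. Along $M\times\{0\}$, local generators of $I$ pull back to generators of $(v,z)$. Hence $Z(I)$ is smooth at the corresponding points, and the map $c\times\mathrm{id}\colon X\times\R^N\to B(\R)\times\R^N$ is transverse to $Z(I)(\R)$, with inverse image $M\times\{0\}$. The fibres of $Z(I)$ over $c(M)$ are single reduced points. So there is a Zariski open set $B'\supseteq c(M)$ over which $Z(I)$ maps isomorphically onto a smooth closed subscheme $Z'\subseteq B'$.

Approximate $c$ in the $\CC^\infty$ topology by a regular section $c'$. Since $Z(I)$ is proper over $B$, its real points over $c'(X)$ are close to those over $c(X)$, and in particular lie over $B'$. By transversality, $(c')^{-1}(Z'(\R))$ is a nonsingular Zariski locally closed subvariety of $X$, obtained from $M$ by a small isotopy. This proves (a).
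\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-maps}]
Close maps are homotopic, and $t(f)$ is a homotopy invariant. So the conditions are sufficient, by Theorems~\ref{th-sub} and~\ref{th-K}.

Conversely, let $g$ be nice. Then $g$ is regular on a Zariski open set $U$ such that the compact set $g(X\setminus U)$ is not all of $\SB^p$. Choose a regular value $y$ of $g|_U$ outside this set. The fibre $M=g^{-1}(y)$ is compact, nonsingular and Zariski locally closed. Smoothing $g$ away from $M$ gives arbitrarily close smooth maps with regular fibre $M$, and Theorem~\ref{th-sub} applies.
\end{proof}

For the applications we need three standard properties of $M\R$, cf.\ \cite{La}, \cite[Section~2]{HK} and \cite[Sections~2, 5 and~B.12]{HHR}. A tilde denotes reduced groups, and $\NF_*$ is the unoriented bordism ring.
\begin{itemize}
\item[(R$_1$)] Passing to fixed points gives a multiplicative map $\Phi\colon h^*(Y)\to MO^*(Y)$. The sequence $h^p_\free(Y)\to h^p(Y)\to MO^p(Y)$ is obtained by taking cohomology in degree $p$ with coefficients in a cofibre sequence of spectra. The first spectrum is the homotopy orbit spectrum of $S^{p\rho-p}\wedge M\R$, which is $(p-1)$-connected. Hence $h^p_\free(Y)=0$ and $\Phi\colon h^p(Y)\to MO^p(Y)$ is bijective if $\dim Y<2p$.
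\item[(R$_2$)] Forgetting the action identifies $h^*(\mathrm{point})$ with $MU_*=\Z[x_1,x_2,\dots]$, where $x_j\in h^{-j}(\mathrm{point})$ is said to have \emph{weight} $j$. The $x_j$ can be chosen so that $\Phi(x_j)=0$ if $j+1$ is a power of $2$, while the other $\Phi(x_j)$ are polynomial generators of $\NF_*$ over $\Z/2$.
\item[(R$_3$)] There are natural norm maps $\Nm\colon MU^q(Y)\to h^q(Y)$, multiplicative up to sign, with $\Nm(v)=\pm v^2$ for $v\in MU_*$ and
\begin{equation*}
\Nm(x+y)=\Nm(x)+\Nm(y)+\tr(x\bar y).
\end{equation*}
Here $\tr\colon MU^{2q}(Y)\to h^q(Y)$ is the transfer, and the bar denotes conjugation.
\end{itemize}
The inclusion $S^p\subseteq S^{p\rho}$ is the diagonal map $S^p\to S^p\wedge S^p$. Therefore, if $\iota$ is the generator of $\widetilde{MU}{}^p(\SB^p)$, then
\begin{equation}\label{eq-norm}
t(f)=\Nm(f^*\iota).
\end{equation}

The next lemma is a variant of \cite[Lemma~2.3]{KK}, and a special case of a result of Ischebeck and Sch\"ulting \cite{IS}.

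\begin{lemma}\label{lem-bord}
If $f\colon X\to\SB^p$ satisfies {\rm(A$_7$)}, then $\Phi(t(f))\in\Phi(h^p_\alg(X))$.
\end{lemma}

\begin{proof}
Choose a homogeneous basis $\{\zeta_j\}$ of $H_*(X;\Z/2)$ that extends a basis of the algebraic classes. Represent $\zeta_j$ by a map $g_j\colon N_j\to X$ from a closed manifold, coming from a resolution of singularities when $\zeta_j$ is algebraic. The $[g_j]$ form an $\NF_*$-basis of the unoriented bordism of $X$. Write $\Phi(t(f))=\sum v_j[g_j]$, and let $\beta$ be the sum of the terms with $\zeta_j$ nonalgebraic. It suffices to show that $\beta=0$.

For a map $g\colon N\to X$, consider the classes $g_*(w\frown[N])$, where $w$ is a monomial in the Stiefel--Whitney classes of $g^*TX-TN$. They are bordism invariants, and they are algebraic if $g$ is regular. They are also algebraic for a regular fibre of a smooth map homotopic to $f$, by (A$_7$) and the triviality of the normal bundle. So they are algebraic for $\beta$. Suppose that $\beta\neq0$, and let $k$ be the least dimension of a nonzero $v_j$ occurring in $\beta$. For $w$ of degree $k$, the invariant of $\beta$ is $\sum w[v_j]\zeta_j$, summed over the terms of $\beta$ with $\dim v_j=k$. Some normal Stiefel--Whitney number $w[v_j]$ is nonzero, and then this class is not algebraic. This is a contradiction.
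\end{proof}

The following vanishing statement is what removes the bound on $d$.

\begin{lemma}\label{lem-van}
Let $A$ be a finite complex with $\dim A<p<d$, and let $Z=A_+\wedge S^d$. Then $t(g)=0$ for every pointed map $g\colon Z\to\SB^p$, and $\tilde h^p_\free(Z)\to\tilde h^p(Z)$ is injective.
\end{lemma}

\begin{proof}
We have $\dim Z<d+p$. By (R$_1$), the map $\Phi\colon\tilde h^q(Z)\to\widetilde{MO}{}^q(Z)$ is bijective for $2q\geq d+p$, and in particular for $q\geq d$. The free $\NF_*$-module $\widetilde{MO}{}^*(Z)$ has a basis in degrees $q_l\geq d$. Lift it to elements $\xi_l\in\tilde h^{q_l}(Z)$.

Put $b_l=q_l-(d+p)/2$, and let $\Lambda_l\subseteq MU_*$ be the subring generated by the $x_j$ with $j\leq b_l$. If $x\in\ker\Phi$ has weight at most $b_l$, then $x\xi_l$ lies in a degree in which $\Phi$ is injective, so $x\xi_l=0$. By (R$_2$), such elements generate the ideal $\Lambda_l\cap\ker\Phi$ of $\Lambda_l$. Therefore
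\begin{equation}\label{eq-kill}
(\Lambda_l\cap\ker\Phi)\,\xi_l=0.
\end{equation}

By Quillen's theorem \cite[Theorem~5.1]{Qu}, the $MU_*$-module $MU^*(A)$ is generated in nonnegative degrees. Hence $g^*\iota=\sum v_iy_i$, where $v_i\in MU_*$ has weight $j_i$ and $y_i\in\widetilde{MU}{}^{p+2j_i}(Z)$, with $p+2j_i\geq d$. In these degrees $\Phi$ is bijective, so $\Nm(y_i)=\sum_lw_{il}\xi_l$, with $w_{il}\in MU_*$ of weight $q_l-p-2j_i$. Products vanish on the suspension $Z$, so the norm is additive there, and \eqref{eq-norm} gives
\begin{equation*}
t(g)=\sum_lu_l\xi_l,\qquad u_l=\sum_i\pm v_i^2w_{il}.
\end{equation*}
If $w_{il}\neq0$, then $j_i\leq(q_l-p)/2\leq b_l$, and the weight of $w_{il}$ is at most $q_l-d\leq b_l$. Thus $u_l\in\Lambda_l$.

The unit of $MO$ factors through the mod $2$ Eilenberg--Mac\,Lane spectrum, so $\Phi(t(g))$ is determined by $g^*(\bar s_p)$. This class is zero because $d>p$. Hence $\Phi(u_l)=0$ for all $l$, and $t(g)=0$ by \eqref{eq-kill}.

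Finally, a basis of $\widetilde{MO}{}^*(\Sigma Z)$ lifts to $\tilde h^*(\Sigma Z)$, as above. So $\tilde h^p(\Sigma Z)\to\widetilde{MO}{}^p(\Sigma Z)$ is surjective, and the exact sequence of (R$_1$) gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-prod}]
Put $Y=X\times\SB^d$, and assume that $f$ is smooth and satisfies (A$_7$). By Theorem~\ref{th-maps}, it is enough to prove that $t(f)\in h^p_\alg(Y)+\Gamma^p(Y,M)$ for every regular fibre $M$.

Suppose first that $n+d<3p$. By Lemma~\ref{lem-bord} and (R$_1$), the class $t(f)$ differs from an algebraic class by the image of an element of $h^p_\free(Y)$. This element vanishes on $M$ since $\dim M<2p$, so it comes from $h^p_\free(Y,M)$.

In the remaining case $d>p$ and $n<2p$. Take a regular value $u$ of the projection $M\to\SB^d$ as the base point of $\SB^d$. Let $f_0\colon X\to\SB^p$ be the restriction of $f$ to $X\times\{u\}$, and define $M_0$ by $M\cap(X\times\{u\})=M_0\times\{u\}$. Then $M_0$ is a submanifold of dimension $n-p<p$, possibly empty. The map $f_0$ satisfies (A$_7$) and $\Phi$ is injective on $h^p(X)$. Hence $t(f_0)$ is algebraic by Lemma~\ref{lem-bord}. It remains to show that
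\begin{equation*}
\vartheta=t(f)-\pr_X^*t(f_0)\in\tilde h^p(X_+\wedge\SB^d)\subseteq h^p(Y)
\end{equation*}
belongs to $\Gamma^p(Y,M)$.

Since $d>p$, the maps $f$ and $f_0\circ\pr_X$ pull $\bar s_p$ back to the same class. Thus $\Phi(\vartheta)=0$, and $\vartheta$ is the image of some $\delta\in\tilde h^p_\free(X_+\wedge\SB^d)$. As $f_0$ is constant on $M_0$, the map $f$ induces a pointed map $g\colon Z\to\SB^p$, where $Z=(M_0)_+\wedge\SB^d$, and $\vartheta|_Z=t(g)$. The two assertions of Lemma~\ref{lem-van} give $\delta|_Z=0$. So $\delta$ comes from $(X/M_0)\wedge\SB^d$.

Choose a closed tubular neighborhood $U$ of $M_0$ and an open disc $\Delta$ about $u$ such that $M\cap(X\times\Delta)\subseteq U\times\Delta$. The identity of $\SB^d$ is homotopic to a map that sends $\SB^d\setminus\Delta$ to $u$. Therefore the image of $\delta$ in $h^p_\free(Y)$ vanishes on
\begin{equation*}
(U\times\SB^d)\cup(X\times(\SB^d\setminus\Delta)).
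\end{equation*}
This set contains $M$, so $\vartheta\in\Gamma^p(Y,M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-spheres}]
By Theorem~\ref{th-maps}, it suffices to show that $t(f)$ is algebraic for every $f\colon X\to\SB^p$. For a set $I$ of factors, of total dimension $n_I$, let $\pi_I\colon X_+\to S^{n_I}$ be the projection onto their smash product. These maps split $X_+$ stably into a wedge of spheres. The class $\pi_I^*\langle\mathrm{point}\rangle$ is algebraic, being represented by a product of points and factors.

Write the stable cohomotopy class of $f$ as $\sum\pi_I^*\vartheta_I$, where $\vartheta_I$ lies in the stable stem of degree $n_I-p$. Positive stems are finite and hence vanish in $MU_*$. So $f^*\iota$ is a sum of classes $\pm\pi_I^*\iota$ with $n_I=p$. By \eqref{eq-norm} and (R$_3$),
\begin{equation*}
t(f)=\sum_{n_I=p}a_I\,\pi_I^*\langle\mathrm{point}\rangle+\sum_{n_K=2p}b_K\,\pi_K^*\kappa,
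\end{equation*}
where $a_I,b_K\in\Z$, and $\kappa\in\tilde h^p(S^{2p})$ is the transfer of a generator of $\widetilde{MU}{}^{2p}(S^{2p})$.

Suppose that $p\notin\{1,3,7\}$. Comparing components in the splitting, we see that $b_K\kappa$ is the image of $\vartheta_K$ under the map induced by $S^p\subseteq S^{p\rho}$. By the EHP sequence and the theorem on Hopf invariant one \cite{Ad}, $\vartheta_K$ is represented by a map $g\colon S^{2p}\to S^p$. Thus $b_K\kappa=t(g)=\Nm(0)=0$.

Suppose that $p\in\{1,3,7\}$. Then $2\kappa=0$, since conjugation has degree $-1$ on $S^{p\rho}$. Let $Q$ be the smooth projective quadric of dimension $p$ without real points. To compute $[Q]\cdot\langle\mathrm{point}\rangle\in\tilde h^p(S^{2p})$, deform the constant map $Q(\C)\to\C^{2p}$ to an equivariant map transverse to $\R^{2p}$. Each conjugate pair in the inverse image of $\R^{2p}$ contributes $\kappa$. The quotient $Q(\C)/G$ is the Grassmannian of planes in $\R^{p+2}$, and the number of pairs is congruent modulo $2$ to $w_1^{2p}$ of its tautological bundle. This is the degree of the Grassmannian modulo $2$, and the degrees are $1$, $5$ and $429$. Hence $\pi_K^*\kappa=[Q]\cdot\pi_K^*\langle\mathrm{point}\rangle$, which is algebraic.
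\end{proof}

For Theorem~\ref{th-sharp} we need varieties with few algebraic classes. For even $p$, Thom classes give natural maps
\begin{equation*}
h^p(Y)\to H^{2p}_G(Y;\Z)\to H^{2p}(Y;\Z),
\end{equation*}
where $H_G$ is Borel cohomology. Let $\bar\alpha$ denote the image of $\alpha$ in $H^{2p}(Y;\Z)$. Note that $\overline{t(f)}=0$, since $H^{2p}(\SB^p;\Z)=0$.

\begin{lemma}\label{lem-ex}
Let $p$ be even and let $k\in\{2,3\}$. There is a compact nonsingular real algebraic variety $X$, which as a manifold is a disjoint union $X_1\sqcup X_2$ with each $X_i$ consisting of two copies of $(\SB^p)^k$, such that the following hold.
\begin{itemize}
\item[\rm(i)] The map $f_1\colon X\to\SB^p$ that is constant on $X_1$ and equal to $\pr_1$ on $X_2$ satisfies {\rm(A$_1$)}. If $k=3$, so does the map $f_2$ that is equal to $\pr_3$ on $X_1$ and constant on $X_2$.
\item[\rm(ii)] Let $S=\SB^p\times\{\mathrm{point}\}\subseteq X_2$. If $\alpha\in h^p_\alg(X)$ and $\Phi(\alpha)|_S\neq0$, then on each component of $X_1$ the class $\bar\alpha$ is a nonzero multiple of $\pr_1^*s_p\smile\pr_2^*s_p$.
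\end{itemize}
\end{lemma}

\begin{proof}
Let $Q\subseteq\PB^{2p+1}$ be the quadric $\sum_{i=0}^pu_i^2=\sum_{i=0}^pv_i^2$, and let $L\subseteq Q$ be the linear space $u=v$. The quadric has a cell decomposition over $\R$. In degrees at most $2p$, the cohomology of $Q(\C)$ has a basis consisting of powers of the hyperplane class and the class of $L$. There is a double cover $\SB^p\times\SB^p\to Q(\R)$, and the inverse image of $L(\R)$ is the diagonal. The class of the diagonal in $h^p$ maps to its normal Euler number $\pm2$ in $H^{2p}(\SB^p\times\SB^p;\Z)$.

Let $Y=Y_1\sqcup Y_2$, with $Y_i=(\SB^p)^k$. Choose a smooth map $\omega\colon\SB^p\to\SB^p$ of degree $2$ and a point $o\in\SB^p$. Define $\beta_1,\beta_2\colon Y\to\SB^p\times\SB^p$ as follows:
\begin{equation*}
\beta_1=(\omega\circ\pr_1,\omega\circ\pr_2)\ \textrm{on }Y_1,\qquad\beta_1=(\pr_1,o)\ \textrm{on }Y_2.
\end{equation*}
If $k=3$, put $\beta_2=(\pr_3,o)$ on $Y_1$. In all other cases let $\beta_2$ be constant, with value off the diagonal. Together with an embedding in $\R^N$, these maps embed $Y$ in the real locus of $\mathbf A=Q\times Q\times\PB^N$. For large $N$ the normal bundle is trivial.

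Let $w_1,\dots,w_s$ be normal coordinates. The map $(|w|^2-1,w_2,\dots,w_s)$ can be modified for $|w|\geq2$ and extended to $\mathbf A(\R)$ with positive first component. Its zero set then consists of two parallel copies of $Y$, and is cut out transversally. Approximate its components successively by general forms of large even degrees, divided by powers of a positive definite quadratic form. We obtain a smooth complete intersection $\mathbf Y\subseteq\mathbf A$ whose real locus $X$ is isotopic to these two copies. Let $X_i$ be the part corresponding to $Y_i$.

If $k=2$, we choose the last form very general. By the Noether--Lefschetz theorem \cite[Chapter~3]{Vo}, every rational Hodge class in $H^{2p}(\mathbf Y(\C);\Q)$ then comes from $\mathbf A$. This choice is possible over $\R$, since it only excludes countably many proper algebraic subsets of the space of forms. If $k=3$, the same conclusion follows from the Lefschetz hyperplane theorem.

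Let $\lambda_1,\lambda_2\in h^p_\alg(X)$ be the restrictions of the classes of $L$ on the two factors $Q$. They are the pullbacks of the class of the diagonal under $\beta_1$ and $\beta_2$. Thus $\lambda_2=t(f_2)$ if $k=3$, and $\lambda_2=0$ if $k=2$. On $X_2$ we have $\lambda_1=t(f_1)$. On $X_1$, the class $\lambda_1$ is represented by a submanifold with stably trivial normal bundle that is homologous to zero modulo $2$. All its characteristic numbers vanish, as in \cite[Lemma~2.2]{KK}, so $\Phi(\lambda_1)|_{X_1}=0$. Hence $t(f_1)-\lambda_1\in\Gamma^p(X,X_2)$, and (i) follows from Theorem~\ref{th-maps}.

Let $\alpha$ be as in (ii). Its Borel class is the restriction of the class of an algebraic cycle in $H^{2p}_G(\mathbf Y(\C);\Z)$. By the Lefschetz hyperplane theorem, $H^i(\mathbf A(\C),\mathbf Y(\C);\Z)$ is zero for $i\leq2p$ and torsion free for $i=2p+1$. So $H^{2p+1}_G(\mathbf A(\C),\mathbf Y(\C);\Z)$ injects into $H^{2p+1}(\mathbf A(\C),\mathbf Y(\C);\Q)$. By the choice of $\mathbf Y$, the cycle class therefore extends to $H^{2p}_G(\mathbf A(\C);\Z)$.

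By the Leray--Hirsch theorem, the last group is spanned by products of the equivariant classes of the basic cycles of $\mathbf A$ with classes from $BG$, with twisted coefficients where necessary. The equivariant hyperplane classes vanish on $X$, because the corresponding real line bundles are trivial there. Hence, in Borel cohomology,
\begin{equation*}
\alpha=k_1\lambda_1+k_2\lambda_2+(\textrm{a class from }BG),\qquad k_1,k_2\in\Z.
\end{equation*}
By (R$_1$) we have $h^p(S)\cong\Z/2$, so $\alpha|_S=\lambda_1|_S=\langle\mathrm{point}\rangle$, while $\lambda_2|_S=0$. The Borel class of $\langle\mathrm{point}\rangle$ is the product of $s_p$ and the nonzero element of $H^p(BG;\Z)$. It does not come from $BG$, so $k_1\neq0$. On each component of $X_1$ we get $\bar\alpha=k_1\bar\lambda_1=\pm8k_1\pr_1^*s_p\smile\pr_2^*s_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-sharp}]
(i) The hypothesis means that $n\geq2p$ and $n+d\geq3p$. Let $X'=X_1\sqcup X_2$ be given by Lemma~\ref{lem-ex} with $k=2$, and put $X=X'\times(\SB^1)^{n-2p}$. Then $X\times\SB^d=X'\times\Sigma$, where $\dim\Sigma\geq p$. Choose two disjoint closed $p$-discs in $\Sigma$. Choose a smooth map $g\colon\Sigma\to\SB^p$ that factors through $\R^p$ and sends these discs diffeomorphically onto two caps whose interiors cover $\SB^p$. Let $f$ be $g\circ\pr_\Sigma$ on $X_1\times\Sigma$ and $f_1\circ\pr_{X'}$ on $X_2\times\Sigma$. Then $f$ is homotopic to $f_1\circ\pr_{X'}$, so it satisfies (A$_2$).

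Suppose that $f$ satisfies (A$_1$). Theorem~\ref{th-maps} gives a smooth map $f'$ close to $f$, a regular fibre $M=(f')^{-1}(y)$, and an algebraic class $\alpha$ with $t(f)-\alpha\in\Gamma^p(X'\times\Sigma,M)$. Then $\Phi(\alpha)=\Phi(t(f))$, and $\bar\alpha$ vanishes on a neighborhood of $M$. Let $C$ be a component of $X_1$. Lemma~\ref{lem-ex}(ii), applied to the restriction of $\alpha$ to $X'\times\{\mathrm{point}\}$, shows that $\bar\alpha$ is nonzero on $C\times\{\mathrm{point}\}$.

For one of the two discs, say $\Delta$, the point $y$ lies in $g(\Delta)$ at a distance from the boundary that is bounded below independently of $y$. If $f'$ is close enough to $f$, the two maps are homotopic as maps of pairs $C\times(\Delta,\partial\Delta)\to(\SB^p,\SB^p\setminus\{y\})$. So the pullback $\sigma$ of a generator of $H^p(\Delta,\partial\Delta;\Z)$ to $C\times(\Delta,\partial\Delta)$ is supported on $M$. It follows that $\bar\alpha\smile\sigma=0$, contrary to the K\"unneth formula.

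(ii) Take $X$ from Lemma~\ref{lem-ex} with $k=3$. Let $f$ be $\pr_3$ on $X_1$ and $\pr_1$ on $X_2$. Then $f^*(s_p)=f_1^*(s_p)+f_2^*(s_p)$ is a sum of adapted classes, so (A$_5$) holds.

Suppose that $f^*(\bar s_p)$ is represented by a compact nonsingular Zariski locally closed subvariety $Z$ with trivial normal bundle. By Theorem~\ref{th-sub}, there is an algebraic class $\alpha$ with $\langle Z\rangle-\alpha\in\Gamma^p(X,Z)$. Then $\Phi(\alpha)|_S\neq0$. Moreover $\bar\alpha|_Z=0$, because $Z$ is a regular fibre of a map into $\SB^p$ and hence $\overline{\langle Z\rangle}=0$. On the other hand, for a component $C$ of $X_1$, the class $\pr_1^*s_p\smile\pr_2^*s_p$ takes an odd value on the oriented manifold $Z\cap C$. By Lemma~\ref{lem-ex}(ii), $\bar\alpha$ takes a nonzero value on it. This contradiction shows that (A$_4$) fails.
\end{proof}

\end{document}
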